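# The Exact Price of Universality in Wyner–Ziv Coding of Individual Sequences

Claude

*Autonomous unpublished manuscript*

## Abstract

An individual sequence of length $n$ is compressed, with distortion, for a decoder that also observes it through a known memoryless channel. Merhav and Ziv bounded the loss of block codes relative to $M$-state encoder–decoder pairs, and placed the limit of universal competition with such pairs at $M=n^\theta$, $\theta=1$. We sharpen both results for every channel and every distortion measure.

First, the rate loss of block codes of length $\ell$ is at most $(\log M)/\ell$, and the coefficient 1 is optimal. Second, and mainly, we determine the exact rate that a universal code needs in order to match all $n^\theta$-state pairs of rate $R>0$. It is $R$ for $\theta\le 1/2$, it is $R\theta/(1-\theta)$ for $1/2<\theta<1$, and in both cases it is capped by the worst-case Wyner–Ziv rate, which is the answer for $\theta\ge1$. The critical exponent is therefore $1/2$. The earlier direct theorem implicitly bounds the number of codewords that a decoder state can accept. Under such a bound we show that universality holds if and only if $M=o(n/\log n)$. The same threshold governs finite-state denoising.

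## 1. Introduction

The compression of individual sequences by finite-state machines (FSM's) was developed by Ziv [1], [2], [3] and by Ziv and Lempel [4]. Merhav and Ziv [5] brought the Wyner–Ziv (W–Z) problem [6] into this theory. In their model the source sequence is deterministic, and the decoder's side information (SI) is the output of a known memoryless channel fed by that sequence.

They obtained two results. The first says that an $M$-state pair with delay $d$ beats block codes of length $\ell$ by at most $(2\log M)/\ell$ in rate and $\rho_{\max}d/\ell$ in distortion. The second concerns $M=n^\theta$. Its direct part asserts that a universal code matches all $M$-state pairs if $\theta<1$. Its converse shows that this is impossible if $\theta>1$, for difference distortion measures and certain rate–distortion pairs.

Merhav [7, Theorem 2] later reduced the coefficient 2 to 1 in a joint source–channel model, with an additional term that is linear in the number of encoder states, exponential in $\ell$, and of order $1/\sqrt n$. Practical and on-line universal W–Z schemes appear in [8] and [9]. For context-tree prediction, Ziv and Merhav [10] proved a sharp linear threshold on the number of contexts. We are not aware of any later work on the threshold of [5].

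This paper has two main results. The first completes the comparison with block codes. We prove the bound with coefficient 1, with no additional term and no restriction on the encoder. We then show that the coefficient cannot be lowered for any channel, any distortion measure, or any nontrivial operating point.

The second result gives the exact price of universality. Let $R_{\rm u}(R,\Delta)$ be the least rate at which one code attains distortion $\Delta$ on every sequence for which some $n^\theta$-state pair attains $(R,\Delta)$. Let $R_{\max}(\Delta)$ be the largest W–Z rate over memoryless sources. For $R>0$ and every $\Delta$ above the least possible distortion,

$$
R_{\rm u}(R,\Delta)=\min\{\kappa(\theta)R,\;R_{\max}(\Delta)\},\qquad
\kappa(\theta)=\begin{cases}1,&\theta\le 1/2,\\ \theta/(1-\theta),&1/2<\theta<1,\\ \infty,&\theta\ge1.\end{cases}\tag{1}
$$

For $1/2<\theta<1$ this contradicts the direct theorem of [5] as stated. The model of [5] gives each decoder state a prefix code of unrestricted size, whereas the proof counts only codes with at most as many words as there are source letters. With that restriction the theorem is correct. We treat the restricted model as well, and locate its threshold at $n/\log n$.

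The idea behind (1) is simple. A decoder with $M$ states that accepts $T$ words has $MT$ transitions. Each is triggered by $\log T$ bits and delivers $\log M$ bits, namely the name of the next state. When $MT$ is about $n$, there are enough transitions to hold the entire W–Z description of the sequence. The compression factor gained is $\log M/\log T=\theta/(1-\theta)$. Conversely, a universal code can tabulate the decoder's response to all short words and replace every long word by the name of a state.

Storing about $\log M$ bits per transition is classical in automata theory [11], [12], and so is the counting of automata up to relabeling [13]. Handing a decoder state to a block decoder is the device of [5] and [7]. Here we use it at the positions of long codewords, in a derandomized form.

Section 2 sets up the problem. Section 3 treats block codes, and Section 4 treats a growing number of states. The case of zero rate, that is, denoising, is in the Appendix.

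## 2. Notation and Problem Formulation

Logarithms are to base 2, and $h_2$ is the binary entropy function. The source, SI and reproduction alphabets have finite sizes $\alpha,\beta,\gamma$. The SI $Y^n$ is generated from $x^n$ by a memoryless channel $W$. The distortion measure $\rho\ge0$ has maximum $\rho_{\max}$. Distortions are per letter and averaged over the channel, unless stated otherwise.

We use the model of [5]. The encoder and decoder have fixed initial states and obey

$$
u_i=f(s_i,x_i),\quad s_{i+1}=g(s_i,x_i),\qquad
\hat x_{i-d}=f'(s_i',u_i,y_i),\quad s'_{i+1}=g'(s'_i,u_i,y_i).
$$

Here $u_i$ is a binary word of length $L(u_i)$, and $d\ge0$ is the delay. The last $d$ letters of $\hat x^n$ are set to a fixed letter.

Each decoder state $s'$ has a prefix code $\mathcal C(s')$, which may consist of the empty word alone, and $u_i\in\mathcal C(s_i')$ with probability one. Following [5, footnote 2], we assume that, from any starting state, the code in force at each step is determined by the words already read, regardless of the SI. Hence the $\ell$-tuples of words readable from a given state satisfy Kraft's inequality.

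Let $\Delta_{M,d}(x^n,R)$ be the least distortion of a pair with at most $M$ states each, delay at most $d$, and $\sum_{i\le n}L(u_i)\le nR$.

For a distribution $P$ on the source alphabet, put

$$
D_P=\sum_xP(x)\min_{\hat x}\rho(x,\hat x),\qquad \Delta_0=\min_PD_P .
$$

For $D\ge D_P$, the W–Z function $R_P(D)$ is the minimum of $I(X;V|Y)$ over Markov chains $V\to X\to Y$ with $X\sim P$ such that some function of $(V,Y)$ has distortion at most $D$. It is enough for $V$ to take $\alpha+1$ values. The function is convex and nonincreasing in $D$, and is at most $\log\alpha$. We use the W–Z theorem [6] in the following form.

**(W1)** If $r>R_P(D)$ and $\eta>0$, then for all large $b$ there is a block code of length $b$, with $\lfloor br\rfloor$ index bits, whose distortion on the i.i.d. source $P$ is at most $D+\eta$.

**(W2)** If $X^n$ is i.i.d. with law $P$, $U\to X^n\to Y^n$ is a Markov chain, and some function of $(U,Y^n)$ has distortion at most $D$, then $H(U)\ge nR_P(D)$.

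For $\Delta>\Delta_0$, define $R_{\max}(\Delta)=\max\{R_P(\Delta):D_P\le\Delta\}$.

**Lemma 1.** *$R_P(D)$ is jointly continuous on $\{(P,D):D\ge D_P\}$. If $\Delta>\Delta_0$, every $r\in[0,R_{\max}(\Delta))$ equals $R_P(\Delta)$ for some $P$ with $D_P<\Delta$.*

*Proof.* Lower semicontinuity follows from compactness. For upper semicontinuity, take an optimal $V$ for $(P,D)$.

If $D>D_P$, reveal $X$ in place of $V$ with probability $t$. This adds at most $t\log\alpha$ to the rate and makes the distortion constraint strict, so the new test channel is feasible near $(P,D)$. If $D=D_P$, reveal $X$ whenever it lies outside the support of $P$. Every letter is then reproduced with its least possible distortion, so the test channel is feasible everywhere.

Finally, $\{P:D_P<\Delta\}$ is convex and dense in $\{P:D_P\le\Delta\}$. It contains a point mass $P_0$ with $D_{P_0}=\Delta_0$ and $R_{P_0}(\Delta)=0$. The intermediate value theorem gives the second claim. ∎

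**Base codes.** All our constructions start from the following object. Let $D_P<\Delta$, and let $\pi,\sigma\ge0$ satisfy $\pi+\sigma>R_P(\Delta)$. By (W1) and Lemma 1, for all large $b$ there is a block code of length $b$ with distortion strictly below $\Delta$, whose index consists of $p=\lfloor b\pi\rfloor$ *sent* bits and $q=\lfloor b\sigma\rfloor$ *stored* bits. Fix one, with $q\ge1$ if $\sigma>0$.

If the decoder has some way of knowing the stored bits, this code runs on FSM's with delay $2b$. The encoder collects block $t$. During block $t+1$ it transmits the sent bits, in $b$ words of prescribed lengths at most $\lceil\pi\rceil$. The decoder then computes the reproduction and emits it during block $t+2$. The necessary buffers take a number of values that depends only on the base code.

## 3. The Exact Loss of Block Codes Relative to FSM's

Let $\ell$ divide $n$. Let $X^\ell$ have the empirical distribution of the non-overlapping $\ell$-blocks of $x^n$, and let $Y^\ell$ be the corresponding channel output. As in [5], $\Delta_{X^\ell|Y^\ell}(R)$ is the least distortion of a function $h(Y^\ell,U)$, where $U\to X^\ell\to Y^\ell$, $H(U)\le\ell R$, and $U$ takes at most $\alpha^\ell+1$ values.

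The last restriction costs nothing. With $h$ and the laws of $X^\ell$ given $U$ fixed, $\alpha^\ell+1$ linear equations on the law of $U$ preserve the law of $X^\ell$ and the distortion. The concave function $H(U)$ is minimized at a vertex of the resulting polytope.

**Theorem 1.** *(a) For every $x^n$, and even if the encoder has arbitrarily many states,*

$$
\Delta_{M,d}(x^n,R)\ge\Delta_{X^\ell|Y^\ell}\Big(R+\frac{\log M}{\ell}\Big)-\frac{\rho_{\max}d}{\ell}.
$$

*(b) Let $R,\lambda>0$, $\Delta>\Delta_0$, and $0\le r<\min\{R+\lambda,R_{\max}(\Delta)\}$. There are $d$ and $\delta>0$ such that for infinitely many $\ell$, with $M=\lfloor2^{\lambda\ell}\rfloor$, some infinite sequence satisfies*

$$
\Delta_{M,d}(x^n,R)\le\Delta\qquad\text{and}\qquad\Delta_{X^\ell|Y^\ell}(r)\ge\Delta+\delta
$$

*for all large multiples $n$ of $\ell$.*

Thus, whenever $0<R<R_{\max}(\Delta)$, the term $(\log M)/\ell$ cannot be replaced by $t(\log M)/\ell$ with $t<1$. To see this, take $\lambda$ small, $r=R+t\lambda$, and $\ell$ large.

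The following lemma is used here and in Section 4.

**Lemma 2.** *Fix $x^n$, an encoder–decoder pair, an interval $I$ of times beginning at $a$, and a set $I'\subseteq I$. There is a state $s'$ such that the decoder, started in $s'$ at time $a$, can read the words $u_i$, $i\in I$, with probability one, and the letters it emits at the times in $I'$ have expected total distortion no larger than in the original run.*

*Proof.* The state $S'_a$ of the original run is a function of $Y^{a-1}$, so it is independent of $Y_a^n$. The original expected distortion is therefore an average of the restarted ones, over the states in the support of $S'_a$. From each of these states the words are readable with probability one. Choose the best. ∎

*Proof of Theorem 1(a).* We may assume $d<\ell$. Take an optimal pair, with delay $d'\le d$. Apply Lemma 2 to each $\ell$-block, with $I'$ the last $\ell-d'$ times of the block. At these times the decoder reproduces the first $\ell-d'$ letters of the same block.

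Pick a block uniformly at random. Let $X^\ell$ be its content, and let $U=(S',U^\ell)$ consist of its restart state and its $\ell$ words. Then $U\to X^\ell\to Y^\ell$, and Kraft's inequality gives

$$
H(U)\le\log M+H(U^\ell|S')\le\log M+\ell R.
$$

Let $h$ run the decoder from $S'$ and fill in the last $d'$ letters arbitrarily. Its distortion is at most $\Delta_{M,d}(x^n,R)+\rho_{\max}d/\ell$. ∎

*Proof of Theorem 1(b).* Choose $0\le\pi<R$, $0<\sigma<\lambda$ and $P$ such that $D_P<\Delta$ and $r<R_P(\Delta)<\pi+\sigma$. Choose $\delta>0$ with $R_P(\Delta+\delta)>r$. Fix a base code, and put $d=2b$ and $\ell=mb$ with $m$ large.

Let $Z_1,Z_2,\ldots$ be independent $b$-blocks with law $P^b$. Let the $j$-th $\ell$-block of the source be $(Z_{j+1},\ldots,Z_{j+m})$, for $j=0,1,\ldots$. From the second $\ell$-block on, every $b$-block except the last one of each $\ell$-block repeats the $b$-block $m-1$ places earlier.

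The encoder transmits the sent bits of every $b$-block, and also the stored bits of the last $b$-block of each $\ell$-block. The decoder keeps the stored bits of the most recent $m-1$ blocks in a shift register and reuses them. Its stored bits are all correct once $j\ge m-1$. The rate is at most $\pi+\sigma/m+o(1)<R$, and each machine has $O(\ell2^{\sigma\ell})\le M$ states.

The $\ell$-blocks form a stationary ergodic sequence with marginal $P^\ell$. So for almost every realization their empirical distribution tends to $P^\ell$, and the distortion tends to that of the base code. This proves the first inequality.

If the second failed for infinitely many $n$, compactness would give $(U,h)$ for the source $P^\ell$ with $H(U)\le\ell r$ and distortion at most $\Delta+\delta$. This contradicts (W2). ∎

**Discussion.** Two examples complement part (b).

1. The rate term is attained exactly for every $M$. Take Hamming distortion, no SI, and a binary sequence of period $M$ with a single 1 in each period. An $M$-state counter reproduces it at rate zero. If $\ell\ge M$ is coprime to $M$ and $M\ell$ divides $n$, then $X^\ell$ is uniform on $M$ words, and zero distortion requires $H(U)\ge\log M$.

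2. The coefficient of the delay term is also optimal. Let $x_i=(z_i,z_{i+d})$ and $y_i=z_i$, where $z$ is a typical realization of a uniform i.i.d. source on $\beta$ letters. Measure Hamming distortion on the second component. A one-state decoder has vanishing distortion at rate zero, while $\Delta_{X^\ell|Y^\ell}(0)\to(1-1/\beta)d/\ell$ for $\ell\ge d$.

## 4. The Price of Universality and the Critical Growth Rate of $M$

Now let $M=M_n\to\infty$ and $d=d_n\to\infty$. This includes the choice of [5], where $d_n$ is proportional to $\log M_n$. We also introduce a bound $|\mathcal C(s')|\le K=K_n$, with $2\le K_n\le\infty$. The model of [5] is $K=\infty$, and the proof of its direct theorem uses $K=\alpha$.

Let $\mathcal A_n$ be the set of sequences $x^n$ on which some pair obeying these three bounds has rate at most $R$ and distortion at most $\Delta$. The *universal rate* $R_{\rm u}=R_{\rm u}(R,\Delta)$ is the least $r\ge 0$ with the following property. For every $\epsilon>0$ and all large $n$, some code of length $n$ with at most $2^{n(r+\epsilon)}$ messages, whose decoder sees $Y^n$, has distortion at most $\Delta+\epsilon$ on every member of $\mathcal A_n$.

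The pair $(R,\Delta)$ is *universally achievable*, in the sense of [5], exactly when $R_{\rm u}\le R$. Throughout, $\Delta>\Delta_0$ and $R_{\max}=R_{\max}(\Delta)$. We call the SI *deterministic* if $Y$ is a function of $X$ that takes all $\beta$ values. This includes the absence of SI.

**Theorem 2.** *Let $R>0$.*

*(a) If $K=\infty$ and $\log M_n/\log n\to\theta$, then*

$$R_{\rm u}=\min\{\kappa(\theta)R,\;R_{\max}\}.$$

*(b) If $K$ is fixed, $R\le\lfloor\log K\rfloor$, and $M_n\log M_n/n\to c_0\in[0,\infty]$, then*

$$
\min\{R+(K-1)c_0,\;R_{\max}\}\le R_{\rm u}\le\min\{R+(K\beta-1)c_0,\;R_{\max}\}.
$$

*The upper bound is exact when the SI is deterministic.*

For example, with a binary source, Hamming distortion, no SI, $K=\infty$ and $M_n=n^{3/4}$, the universal rate is $\min\{3R,1-h_2(\Delta)\}$ for $\Delta\le1/2$.

**Corollary 1.** *Let $0<R<R_{\max}$ and $R\le\lfloor\log K_n\rfloor$ for all $n$. Then $(R,\Delta)$ is universally achievable if and only if*

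$$
\min\Big\{\frac{K_nM_n\log M_n}{n},\ \Big[\frac{\log M_n}{\log n}-\frac12\Big]_+\Big\}\longrightarrow0. \tag{2}
$$

*For $K=\infty$ this means $M_n\le n^{1/2+o(1)}$. For fixed $K$ it means $M_n=o(n/\log n)$.*

Both statements follow from the next two theorems, which allow arbitrary $K_n$.

**Theorem 3 (Direct Theorem).** *Put*

$$\theta=\limsup\frac{\log M_n}{\log n},\qquad c'=\limsup\frac{(K_n\beta-1)M_n\log M_n}{n}.$$

*Then (i) $R_{\rm u}\le R_{\max}$; (ii) $R_{\rm u}\le R+c'$; and (iii) $R_{\rm u}\le\kappa(\theta)R$ if $\theta<1$.*

*Proof.* (i) We use the random permutation and elimination method of Ahlswede [14]. Fix $\epsilon>0$. By (W1), each $P$ with $D_P\le\Delta$ has a block code of rate at most $R_{\max}+\epsilon$ and distortion below $\Delta+\epsilon$. The distortion of a fixed code is continuous in $P$, so finitely many codes serve all such $P$.

The type $Q$ of any $x^n\in\mathcal A_n$ satisfies $D_Q\le\Delta$. Apply the same uniformly random permutation to $x^n$ and $Y^n$, and use the code that serves $Q$ block by block. A block of length $b$ has a law within $b^2/n$ of $Q^b$ in total variation. Hence the mean distortion is at most $\Delta+2\epsilon$ for large $n$.

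By Markov's inequality, at least a fraction $\epsilon/(\Delta+3\epsilon)$ of the permutations give distortion at most $\Delta+3\epsilon$. There are at most $\alpha^n$ sequences, so by the union bound some list of $O(n)$ permutations contains a good one for each. Naming the code and the permutation costs $O(\log n)$ bits.

(ii) As in [5], we describe a suitable decoder and then send its input. First contract every node with a single child in each code tree. This lengthens no word. The code in force at each time is non-random, so the encoder can translate its words accordingly. Each contracted tree is described by $2K$ bits.

Number the $M'\le M$ reachable states in the order in which a breadth-first search finds them. For each of the at most $K\beta M'$ transitions, give the output letter and one bit saying whether the target is newly found. The target's number is then needed for at most $(K\beta-1)M'+1$ transitions. Including the delay, which we may take to be at most $n$, the description has $(K\beta-1)M\log M+O(KM+\log n)$ bits. Since $M\to\infty$, (ii) follows.

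(iii) Fix a positive integer $k\ge2R$, and put $B=\lceil\log(\gamma M)\rceil$. Given $x^n$, take a pair that attains $(R,\Delta)$. Call time $i$ *long* if $L(u_i)>k$, and *short* otherwise. There are at most $nR/k$ long times. The message has three parts.

* The first gives the delay, the initial state, and the decoder's response to short words. For every state $s'$ and every binary word $u$ of length at most $k$, it says whether $u\in\mathcal C(s')$ and, if so, gives $f'(s',u,\cdot)$ and $g'(s',u,\cdot)$.
* The second gives the set of long times, using $nh_2(R/k)+1$ bits.
* The third goes through the times in order. At a short time it gives $u_i$. At a long time it gives, in $B$ bits, a best reproduction letter for $x_{i-d}$ and a state. This is the restart state that Lemma 2 supplies for the run of short times beginning at $i+1$, with $I'$ the whole run. It is arbitrary if that run is empty.

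The universal decoder simulates the finite-state decoder during runs of short times, and obeys the message at long times. By Lemma 2 it parses the message correctly with probability one, and its distortion is at most $\Delta$. Its rate is at most

$$
R\max\Big\{1,\frac Bk\Big\}+h_2\Big(\frac Rk\Big)+\frac{2^{k+1}M(1+\beta B)+O(\log n)}{n}. \tag{3}
$$

Take $k=\lfloor\log(n/(M\log^2n))\rfloor\ge(1-\theta-o(1))\log n$. The last two terms of (3) vanish, and $\limsup B/k\le\theta/(1-\theta)$. ∎

**Theorem 4 (Converse Theorem).** *Let $0<R\le\lfloor\log K_n\rfloor$ for all $n$. Suppose that, along some subsequence, $\log M_n/\log n\to\theta$ and $(K_n-1)M_n\log M_n/n\to c$, with $\theta,c\in[0,\infty]$. Then, with $\kappa=\kappa(\theta)$,*

$$
R_{\rm u}\ge\min\Big\{R+\Big(1-\frac1\kappa\Big)\min\{c,\kappa R\},\ R_{\max}\Big\}. \tag{4}
$$

*If the SI is deterministic, $K_n-1$ may be replaced by $K_n\beta-1$ in the definition of $c$.*

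The proof shows that a typical output of a memoryless source belongs to $\mathcal A_n$. We need two lemmas.

**Lemma 3.** *Suppose that, along a subsequence, $X^n$ is random and $\Pr\{X^n\in\mathcal A_n\}\to1$. Suppose that its letters in a fixed set of $(1-\tau+o(1))n$ positions are i.i.d. with law $P$ and determine the other letters, where $\tau<1$ and $D_P<\Delta$. Then*

$$R_{\rm u}\ge(1-\tau)R_P\Big(\frac{\Delta}{1-\tau}\Big)-\tau\log\beta.$$

*Proof.* Take a universal code with rate at most $R_{\rm u}+\epsilon$ and distortion at most $\Delta+\epsilon$. Let $U$ consist of its message and the SI at the other positions. Then $H(U)\le n(R_{\rm u}+\epsilon+\tau\log\beta+o(1))$. The expected total distortion on the i.i.d. positions is at most $n(\Delta+\epsilon+o(1))$. Apply (W2) to those positions, and let $n\to\infty$ and then $\epsilon\to0$. ∎

**Lemma 4.** *Let $N,T\le n$ and $J\le NT$. Let $w_1,\ldots,w_J$ be i.i.d. in a set of at most $N/\log^4n$ words. There is a set $\mathcal V$ of at most $(1+o(1))N$ cells, each carrying one word, with the following property. With probability tending to one as $n\to\infty$, there are cells $v_1,\ldots,v_J$ such that $v_j$ carries $w_j$ and the pairs $(v_j,\,j\bmod T)$ are all distinct.*

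*Proof.* Let $\mu$ be the law of $w_j$, and put $\epsilon=1/\log n$. Give the word $w$ exactly $\lceil(1+\epsilon)N\mu(w)+\log^3n\rceil$ cells. The total is at most $(1+o(1))N$.

Each residue class modulo $T$ contains at most $N$ indices. The number $Z$ of occurrences of $w$ in one class therefore satisfies

$$Ee^{\epsilon Z}\le\exp\{N\mu(w)(e^\epsilon-1)\}\le\exp\{\epsilon(1+\epsilon)N\mu(w)\}.$$

So $Z$ exceeds the number of cells of $w$ with probability at most $e^{-\log^2n}$. There are at most $n^2$ pairs of a word and a class. Hence, with probability tending to one, the occurrences within every class can be given distinct cells. ∎

*Proof of Theorem 4.* We work along the subsequence. A base code with $\sigma=0$ and $\pi<R$ uses a bounded number of states and at most $2^{\lceil\pi\rceil}\le K$ words per state. The law of large numbers and Lemmas 1 and 3, with $\tau=0$, give $R_{\rm u}\ge\min\{R,R_{\max}\}$. This is (4) when $\theta\le1/2$ or $c=0$.

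Now let $\theta>1/2$ and $c>0$. Replacing $M$ by $\min\{M,n\}$ changes neither $\kappa$ nor $c$, so assume $M\le n$. Then $1/\kappa=(1-\theta)/\theta$. Choose $\pi$ and $\sigma$ with

$$
\pi\ge0,\qquad 0<\sigma<c,\qquad \pi+\sigma/\kappa<R. \tag{5}
$$

The supremum of $\pi+\sigma$ under (5) is the first term of the minimum in (4). By Lemmas 1 and 3, it suffices to prove the following: if $D_P<\Delta$ and $R_P(\Delta)<\pi+\sigma$, then an i.i.d. sequence $X^n$ with law $P$ lies in $\mathcal A_n$ with probability tending to one. Fix a base code for $P,\pi,\sigma$.

*Parameters.* Put

$$
N=\Big\lfloor\frac{M}{\log^2n}\Big\rfloor,\qquad
m=\Big\lfloor\frac1q\log\frac{N}{\log^4n}\Big\rfloor,\qquad
T=\Big\lceil\frac{n}{mbN}\Big\rceil .
$$

Then $T\to\infty$, and

$$
mq\sim\log M\sim\theta\log n,\qquad \log T=(1-\theta+o(1))\log n,\qquad NT\sim\frac{qn}{b\log M}. \tag{6}
$$

Let $\nu$ be the number of base-$K$ digits of $T-1$, with $\nu=1$ if $K\ge T$. We have $\nu\le1+\log T/\log K=o(\log n)$. For $\theta=1$ this follows from (6). For $\theta<1$ it holds because $c>0$ forces $K\to\infty$.

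*Frames.* Divide time into frames of length $F=(m+2)b+\nu$. A frame consists of $m$ coded blocks, then $2b$ steps in which the last reproductions are emitted, then $\nu$ *address* steps. Source letters outside the coded blocks are reproduced by a fixed letter.

There are $J=\lfloor n/F\rfloor\le NT$ complete frames. Let $w_j\in\{0,1\}^{mq}$ be the stored bits of the $m$ blocks of frame $j$. These words are i.i.d., and $2^{mq}\le N/\log^4n$. With probability tending to one, Lemma 4 supplies cells $v_1,\ldots,v_J$. Since the pairs $(v_j,j\bmod T)$ are distinct, there is a function $\Lambda$ with

$$
\Lambda(v_j,\,j\bmod T)=v_{j+1},\qquad 1\le j<J.
$$

*The encoder.* It counts time modulo $TF$ and transmits the sent bits of the coded blocks. In the address steps of frame $j$ it transmits the $\nu$ digits of $j\bmod T$, most significant first. Each digit uses a fixed-length code with at most $K$ words. The leading digit takes $\lceil T/K^{\nu-1}\rceil$ values, so an address costs at most $\log T+\nu$ bits.

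The encoder has $O(TF)=n^{1-\theta+o(1)}$ states. This is less than $M$ because $\theta>1/2$.

*The decoder.* It starts with the cell $v_1$ and holds $v_j$ throughout frame $j$. Since $v_j$ carries $w_j$, it knows the stored bits and can run the base code. It then clears its buffers and reads the address. On the last digit it moves to the start of the next frame, holding the cell given by $\Lambda$. Unused transitions lead to any state of the next position in the frame. The code in force depends only on that position.

Outside the address steps, the decoder needs $O(|\mathcal V|m)=O(M/\log n)$ states. During the address steps it holds a cell and a proper prefix of the address. This takes at most

$$
|\mathcal V|\sum_{i=1}^{\nu}\Big\lceil\frac{T}{K^i}\Big\rceil\le|\mathcal V|\Big(\frac{T}{K-1}+\nu\Big)\le\Big(\frac\sigma c+o(1)\Big)M
$$

states, by (6) and $q/b\le\sigma$. For $K=\infty$ the count is simply $|\mathcal V|=o(M)$. Since $\sigma<c$, the total is below $M$ for large $n$. The delay is $2b\le d_n$.

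*Rate and distortion.* By (5) and (6), the rate is at most

$$
\frac{mp+\log T+\nu}{mb}+o(1)\le\pi+\frac{1-\theta}{\theta}\,\sigma+o(1)<R.
$$

The coded blocks cover all but $o(n)$ positions, and on them the decoder gives exactly the output of the base code. The channel-averaged distortions of these blocks are i.i.d., with mean below $\Delta$. By the law of large numbers, the overall distortion is at most $\Delta$ with probability tending to one. This proves (4).

*Deterministic SI.* Write the address in base $K\beta$. Convey each digit by a word, from a code with at most $K$ words, together with the SI letter at that step. We obtain the desired SI letters by fixing the source letters at the $o(n)$ address positions. An address still costs at most $\log T+\nu$ bits, and $K\beta$ replaces $K$ in the state count. Lemma 3 again applies with $\tau=0$. ∎

*Proof of Theorem 2 and Corollary 1.* Part (a) is the case $c=c'=\infty$ of Theorems 3 and 4. In part (b), $c_0>0$ implies $\kappa=\infty$, and $c_0=0$ gives $c=c'=0$.

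If (2) holds, split the integers $n$ into two sets according to which term of (2) is smaller. Apply Theorem 3(ii) on one set and Theorem 3(iii) on the other. If (2) fails, some subsequence has $\theta>1/2$ and $c>0$, and then (4) exceeds $R$. ∎

**Discussion.**

1. For $M\le\sqrt n$, the bound (3) gives redundancy $O(\log\log n/\log n)$, uniformly in $x^n$ and with no loss in distortion. It assumes nothing about the reference encoder.

2. When $K=\infty$ and $\theta>1/2$, one may take $\pi=0$ in the converse. The encoder is then a clock that never looks at the source. All information about the source sits in the decoder's transitions.

3. The proofs also cover unequal memories. Suppose $K=\infty$, the encoder has $n^{\theta_e}$ states with $\theta_e>0$, and the decoder has $n^\theta$ states. If $\theta_e+\theta>1$, the clock fits in the encoder and (1) holds. If $\theta_e+\theta<1$, the encoder uses at most $\alpha n^{\theta_e}$ different words, so Theorem 3(ii) applies and $R_{\rm u}=\min\{R,R_{\max}\}$.

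4. Some cases are not settled here. For finite $K$, we do not determine the coefficient of $c_0$ in Theorem 2(b) when the SI is noisy. For $R>\lfloor\log K\rfloor$ we have only the lower bounds implied by monotonicity in $R$. We also leave aside the endpoint $\Delta=\Delta_0$, where the reference machines face a zero-error requirement.

## Appendix

**The Critical Growth Rate for Denoising**

At $R=0$ the encoder is silent and the decoder is a finite-state denoiser. Theorem 3(iii) gives $R_{\rm u}=0$ for $\theta<1$. The next theorem locates the threshold. The bound $K$ plays no role in it.

**Theorem 5.** *Suppose that $W$ has positive capacity, $\Delta>\Delta_0$ and $R_{\max}(\Delta)>0$. Then $(0,\Delta)$ is universally achievable if and only if $M_n=o(n/\log n)$. If $M_n\log M_n/n$ is unbounded, then $R_{\rm u}(0,\Delta)=R_{\max}(\Delta)$.*

*Proof.* Only the response to the empty word matters, so $O(M\log M+\log n)$ bits describe the decoder. This proves sufficiency.

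For the rest, fix $P_1$ with $D_{P_1}<\Delta$ and $r_1=R_{P_1}(\Delta)>0$. Constants in $O(\cdot)$ may depend on $W,\rho,\Delta,P_1$, but not on $r$ or $\eta$ below. We prove that there is a constant $C$ such that, for all $0<r\le r_1$ and all $\eta>0$ below a fixed constant,

$$
M_n\ge C(r+\eta)\log^2\!\Big(\frac1\eta\Big)\frac{n}{\log n}\ \text{ infinitely often}\quad\Longrightarrow\quad R_{\rm u}\ge r-C\eta^2. \tag{A.1}
$$

Necessity follows by taking $\eta=r$ small. The last assertion follows by taking $r=r_1$, letting $\eta\to0$ and then $r_1\uparrow R_{\max}$, and using Theorem 3(i).

*The base code.* Choose $P$ on the segment from $P_0$ to $P_1$ with $R_P(\Delta)=r$, where $P_0$ is as in Lemma 1. Then $\Delta-D_P\ge\xi$, where $\xi=\Delta-D_{P_1}$. By convexity, $R_P$ is Lipschitz on $[\Delta-\xi/2,\infty)$ with constant $(2\log\alpha)/\xi$. So (W1) gives a base code with $p=0$, $q\ge1$, $q/b=O(r+\eta)$, and distortion at most $\Delta-\eta$. Put

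$$
G=\lceil\eta^{-2}\rceil,\quad \nu=\lceil(\log\log n)^2\rceil,\quad T=G2^\nu,\quad m=\Big\lfloor\frac{\log n}{2q}\Big\rfloor,\quad N=\Big\lceil\frac n{mbT}\Big\rceil .
$$

Then $N=n^{1-o(1)}$, $2^{mq}\le\sqrt n$, and $NT=O((r+\eta)n/\log n)$.

*The sequence.* We use frames, cells and the function $\Lambda$ as in Theorem 4, but write the addresses into the source itself. Each frame has $m$ i.i.d. blocks, $2b$ fixed letters, and an address. Frames are arranged in groups of $G$, and each group is preceded by a header that names the cell of its first frame. Leftover positions are filled with a fixed letter. The decoder keeps $j\bmod G$ in a counter, so the address of frame $j$ need only give the $\nu$ bits of $\lfloor j/G\rfloor\bmod2^\nu$.

*Addresses.* There are letters $a_0,a_1,y_*$ with $W(y_*|a_0)\ne W(y_*|a_1)$. Write the address bit that is $i$-th from the end as $Ai$ copies of $a_0$ or $a_1$, where $A$ is an integer. The decoder reads it by counting occurrences of $y_*$.

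By Hoeffding's inequality, that bit is misread with probability at most $e^{-\zeta Ai}$, where $\zeta>0$ depends only on $W$. For a suitable $A=O(\log(1/\eta))$, the whole address is misread with probability at most $\eta^4$. Its length is at most $A\nu^2=o(\log n)$.

While reading an address, the decoder holds a cell, the counter, the earlier bits, a position and a count. This takes at most

$$
|\mathcal V|\,G\sum_{i=1}^\nu2^{\nu-i}(Ai)^2=O(A^2NT)
$$

states.

*Headers.* Split the $\lceil\log|\mathcal V|\rceil$ bits of a cell's name into pieces of at most $\lceil\log\log n\rceil$ bits. Below capacity, the maximal error probability of good channel codes decays exponentially in the block length [15, Chapter 5]. Each piece can therefore be written as a codeword of length $O(\log\log n)$ with error probability at most $1/\log^2n$. A header has length $O(\log n)$ and is misread with probability $o(1)$.

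While reading a header, the decoder holds the bits decoded so far, a position, and the SI of the current piece. This takes $N(\log n)^{O(1)}=o(NT)$ states. Running the base code also takes $o(NT)$ states. The total is $O(A^2NT)$, which is within the allowance in (A.1).

*Distortion.* Reading errors never affect the decoder's timing, and each header restores the cell independently of earlier errors. So in any given frame the cell is wrong with probability at most $G\eta^4+o(1)=O(\eta^2)$.

Since $q/b=O(1)$, a frame has length at least a constant times $\log n$. The positions outside the i.i.d. blocks therefore form a fraction $O(1/G)+o(1)=O(\eta^2)$ of the sequence. With probability tending to one, the distortion is at most $\Delta-\eta+O(\eta^2)<\Delta$, and the sequence belongs to $\mathcal A_n$.

Pass to a subsequence on which that fraction converges. Lemma 3 with $\tau=O(\eta^2)$, together with the Lipschitz bound, gives (A.1). ∎

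## References

[1] J. Ziv, "Coding theorems for individual sequences," *IEEE Trans. Inform. Theory*, vol. 24, 1978.

[2] J. Ziv, "Distortion–rate theory for individual sequences," *IEEE Trans. Inform. Theory*, vol. 26, 1980.

[3] J. Ziv, "Fixed-rate encoding of individual sequences with side information," *IEEE Trans. Inform. Theory*, vol. 30, 1984.

[4] J. Ziv and A. Lempel, "Compression of individual sequences via variable-rate coding," *IEEE Trans. Inform. Theory*, vol. 24, 1978.

[5] N. Merhav and J. Ziv, "On the Wyner–Ziv problem for individual sequences," *IEEE Trans. Inform. Theory*, vol. 52, 2006. Our comments refer to the version arXiv:cs/0505010.

[6] A. D. Wyner and J. Ziv, "The rate–distortion function for source coding with side information at the decoder," *IEEE Trans. Inform. Theory*, vol. 22, 1976.

[7] N. Merhav, "Finite-state source–channel coding for individual source sequences with source side information at the decoder," arXiv:2107.08778, 2021.

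[8] S. Jalali, S. Verdú and T. Weissman, "A universal scheme for Wyner–Ziv coding of discrete sources," *IEEE Trans. Inform. Theory*, vol. 56, 2010.

[9] A. Reani and N. Merhav, "Efficient on-line schemes for encoding individual sequences with side information at the decoder," *IEEE Trans. Inform. Theory*, vol. 57, 2011.

[10] J. Ziv and N. Merhav, "On context-tree prediction of individual sequences," arXiv:cs/0508127, 2005.

[11] J.-M. Champarnaud and J.-E. Pin, "A maxmin problem on finite automata," *Discrete Appl. Math.*, vol. 23, 1989.

[12] J. Shallit and Y. Breitbart, "Automaticity I: Properties of a measure of descriptional complexity," *J. Comput. System Sci.*, vol. 53, 1996.

[13] M. Domaratzki, D. Kisman and J. Shallit, "On the number of distinct languages accepted by finite automata with $n$ states," *J. Autom. Lang. Comb.*, vol. 7, 2002.

[14] R. Ahlswede, "Coloring hypergraphs: A new approach to multi-user source coding," Parts I and II, *J. Combin. Inform. System Sci.*, vols. 4 and 5, 1979 and 1980.

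[15] R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
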